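\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ene}{\mathcal{E}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\my}{\mathcal{Y}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\hphi}{\widehat{\phi}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainproblem}{Problem}
\numberwithin{equation}{section}

\title{\Large Non-uniqueness for the Cahn-Hilliard equation\\
with a chemical potential dependent mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

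\begin{document}
\maketitle

\begin{abstract}
We show that Gurtin's Cahn-Hilliard equation with the logarithmic potential can be ill-posed when the mobility depends on the chemical potential. In every space dimension, including one, we construct a real analytic mobility, bounded above and away from zero, and an initial datum which gives rise to a continuum of weak solutions. There is no forcing, and all these solutions satisfy the energy identity. We also show that any positive viscosity restores uniqueness, with no growth restriction on the mobility or on the potential.
\end{abstract}

\section{Introduction}

We study the uniqueness of solutions to the equation
\begin{equation}\label{e:1}
\chi_t-\Delta\alpha\big(\delta\chi_t-\Delta\chi+\phi(\chi)\big)=0
\qquad\text{in }\Omega\times(0,T),
\end{equation}
with homogeneous Neumann conditions on a bounded domain $\Omega\subset\R^d$. Here $\delta\ge0$ is a viscosity coefficient and $\alpha$ is increasing. The argument $w$ of $\alpha$ is the chemical potential, and $\alpha'(w)$ is the mobility.

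For $\delta=0$ and $\alpha(w)=w$, this is the equation of \textsc{Cahn} and \textsc{Hilliard} \cite{CH} for phase separation. Statistical mechanics leads to the logarithmic (Flory-Huggins) nonlinearity
\begin{equation}\label{e:log}
\phi(s)=\frac{\theta}{2}\log\frac{1+s}{1-s}-\theta_c\,s,\qquad s\in(-1,1),\quad 0<\theta<\theta_c,
\end{equation}
and it is classical that finite energy solutions are then unique \cite{EL,DD}. For a smooth positive mobility depending on the \emph{concentration} $\chi$, conditional uniqueness was obtained in \cite{BB}. More recently, \textsc{Conti, Galimberti, Gatti} and \textsc{Giorgini} \cite{CGGG} proved uniqueness of all weak solutions in two dimensions.

Mobilities depending on $w$ come from the theory of \textsc{Gurtin} \cite{Gu}. Equation \eqref{e:1} was analyzed for $\delta>0$ by \textsc{Rossi} \cite{R}, and for $\delta\ge0$ by \textsc{Grasselli, Miranville, Rossi} and \textsc{Schimperna} \cite{GMRS}. The latter paper proves existence in both cases. It obtains uniqueness only for $\delta>0$, under growth restrictions on both $\alpha$ and $\phi$. Uniqueness for $\delta=0$ is left open. The difficulty is that the two nonlinearities call for different norms. If $\alpha$ is linear, solutions depend continuously on the data in $H^{-1}$; if $\phi$ is Lipschitz, they do so in $L^2$.

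Our main result, Theorem~\ref{th:1}, shows that \emph{uniqueness is false} for $\delta=0$ and the nonlinearity \eqref{e:log}. It fails already on an interval, for a mobility which is real analytic, periodic and positive. Thus the uniqueness theorem of \cite{CGGG} has no analogue for mobilities depending on the chemical potential. Theorem~\ref{th:2} complements this: for $\delta>0$, solutions are unique for every mobility bounded away from zero and every semiconvex potential. This removes the restrictions of \cite{GMRS}.

The non-uniqueness originates at the edge of a pure phase. There, at small scales, \eqref{e:1} reduces to a fourth order equation on a half-line. We add to the linear version of this equation a dry friction term with a moving coefficient, and we find two stable, discretely self-similar solutions issuing from zero. We then show that this friction can be produced by an autonomous mobility. The tool is an approximation theorem of Runge type, which allows us to encode the motion of the coefficient in the initial datum.

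Several ideas have precedents in fluid mechanics. Self-similar solutions were proposed as a source of non-uniqueness in \cite{JS}, and the freedom given by a prescribed background was exploited in \cite{V,ABC}. Initial data which drive the solution separately at each scale appear in \cite{CP}; see also \cite{HQSZ}. For Runge theorems for parabolic equations we refer to \cite{J,EGP}. We need a scale-periodic version, which is proved here.

Section~\ref{s:2} fixes the notation and collects some linear estimates, and Section~\ref{s:3} contains the statements. The half-line problem is studied in Section~\ref{s:4}. Theorems~\ref{th:1} and~\ref{th:2} are proved in Sections~\ref{s:5} and~\ref{s:6}. The Appendix deals with the approximation and compactness of weak solutions.

\section{Preliminaries}\label{s:2}

\paragraph{Notation and functional setup.}
The domain $\Omega$ is bounded and smooth. We set
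\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad Z=\{v\in H^2(\Omega):\partial_nv=0\},
\]
and we write $A:V\to V'$ for $-\Delta$ with Neumann conditions. The letters $c$, $C$ denote positive constants which may change from line to line.

\paragraph{Weighted spaces on the half-line.}
Let $\varrho(x)=(1+x)^{-5}$. We denote by $\mh^j$ the Sobolev space on $(0,\infty)$ with norm
\[
\|e\|_j^2=\sum_{i\le j}\int_0^\infty|\partial_x^ie|^2\varrho\dd x,
\]
and we put $\mh^2_0=\{e\in\mh^2:e(0)=e_x(0)=0\}$. Since $|\varrho'|+|\varrho''|\le C\varrho$, for $e\in\mh_0^2$ we have
\begin{equation}\label{e:garding}
\|e\|_1^2\le C\|e\|_0\|e\|_2,\qquad
\int_0^\infty e_{xx}(\varrho e)_{xx}\ge\frac12\|e\|_2^2-C\|e\|_0^2 .
\end{equation}
Hence $-\partial_x^4$, with domain $\mh^4\cap\mh_0^2$, generates an analytic semigroup $\mt(t)$ on $\mh^0$. For $\Lambda\ge1$ we set $(D_\Lambda e)(x)=\Lambda^{-3}e(\Lambda x)$. A change of variables gives
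\begin{equation}\label{e:dil}
\|D_\Lambda e\|_0\le\Lambda^{-1}\|e\|_0,\qquad D_\Lambda\mt(\Lambda^4t)=\mt(t)D_\Lambda .
\end{equation}

\paragraph{A stability estimate.}
By a \emph{cut-off} we mean a function $\zeta\in C_c^\infty(0,\infty)$ with $0\le\zeta\le1$. We put
\[
\|e\|_\zeta^2=\|e\|_0^2+\|\zeta^2e_x\|_0^2\le\|e\|_1^2 .
\]
Equations on the half-line are understood in the sense of distributions, for unknowns in
\[
\my(t_1,t_2)=C([t_1,t_2];\mh^1)\cap L^2(t_1,t_2;\mh_0^2)\cap L^2\big(t_1,t_2;H^3_{\rm loc}(0,\infty)\big).
\]

\begin{lemma}\label{l:stab}
Let $\zeta$ be a cut-off and $0<t_2-t_1\le T$. Let $a(x,t)$ be measurable, with $0<c_0\le a\le2$ and $a=1$ wherever $\zeta\ne1$. If $e\in\my(t_1,t_2)$ solves $e_t+(ae_{xxx})_x=f_x$, then
\[
\sup_{[t_1,t_2]}\|e\|_\zeta^2+\int_{t_1}^{t_2}\big(\|e\|_2^2+\|\zeta^2e_{xxx}\|_0^2\big)
\le C\Big(\|e(t_1)\|_\zeta^2+\int_{t_1}^{t_2}\|f\|_0^2\Big),
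\]
where $C$ depends only on $\zeta$, $c_0$ and $T$.
\end{lemma}

\begin{proof}
Write the equation as $e_t+e_{xxxx}=(f+(1-a)e_{xxx})_x$ and test it by $\varrho e$. By \eqref{e:garding},
\[
\ddt\|e\|_0^2+\|e\|_2^2\le C\|e\|_0^2+C\big(\|f\|_0+\|\zeta^2e_{xxx}\|_0\big)\|e\|_1 .
\]
Next, differentiate the equation in $x$ and test it by $\zeta^4\varrho\,e_x$. This is allowed because $e_x$ belongs locally to $L^2(H^2)\cap H^1(H^{-2})$. The first two derivatives of $\zeta^4\varrho$ are bounded by $C\zeta^2\varrho$, so
\[
\ddt\|\zeta^2e_x\|_0^2+c_0\|\zeta^2e_{xxx}\|_0^2\le C\big(\|f\|_0^2+\|e\|_2^2\big).
\]
Add a large multiple of the first inequality to the second. Young's inequality, the first part of \eqref{e:garding} and Gronwall's lemma give the result.
\end{proof}

\paragraph{Self-similar functions.}
Let $\Lambda_0=e^{\pi/2}$. A function of $(x,t)$, or of $t$ alone, has \emph{degree} $\nu$ if
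\[
f(\Lambda_0x,\Lambda_0^4t)=\Lambda_0^\nu f(x,t).
\]
We call it \emph{regular} if it lies in $C^\infty((0,\infty);H^j(0,\infty))$ for every $j$.

Let $B$ be the non-negative self-adjoint operator $\partial_x^4$ on $L^2(0,\infty)$ with form domain $H_0^2(0,\infty)$. Suppose that $F$ is smooth on $[0,\infty)\times(0,\infty)$, vanishes for $x\ge Ct^{1/4}$, and has degree $\nu-4$ with $\nu\ge0$. Then $\|F(t)\|_{L^2}\le Ct^{\nu/4-7/8}$, and we can define the Duhamel integral
\begin{equation}\label{e:duh}
\mathcal GF(t)=\int_0^{t/2}e^{-(t-s)B}F(s)\dd s+\int_0^{t/2}e^{-sB}F(t-s)\dd s .
\end{equation}
It has degree $\nu$ and solves $(\partial_t+B)\mathcal GF=F$. By \eqref{e:duh} it is smooth in $t>0$ with values in $L^2$, and the equation then shows that it is regular. Finally, $|\eta(x)|\le x^{3/2}\|B^{1/2}\eta\|_{L^2}$ for $\eta\in H_0^2(0,\infty)$. By duality,
\begin{equation}\label{e:small}
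\|e^{-sB}f\|_{L^2}\le Cs^{-1/2}\int_0^\infty x^{3/2}|f|\dd x .
\end{equation}

\section{Main results}\label{s:3}

\subsection{Non-uniqueness for the non-viscous problem}

\paragraph{Assumptions on the nonlinearities.}
We consider the following conditions, where $C_1,C_2,C_\phi,\lambda$ are positive constants:
\begin{gather}
\alpha\in C^1(\R),\qquad C_1\le\alpha'\le C_2;\tag{H1}\label{H1}\\
\phi\in C^1(-1,1),\qquad\phi'\ge-\lambda,\qquad\lim_{s\to\pm1}\phi(s)=\pm\infty;\tag{H2}\label{H2}\\
|\phi'(s)|\le\frac{C_\phi}{1+s}\qquad\text{for }s\in(-1,0].\tag{H3}\label{H3}
\end{gather}
The function \eqref{e:log} satisfies \eqref{H2} and \eqref{H3}. Let $\hphi$ be a primitive of $\phi$, extended to $\pm1$ by its limits, and let
\[
\ene(v)=\int_\Omega\Big(\frac12|\nabla v|^2+\hphi(v)\Big).
\]
A datum $\chi_0\in V$ is \emph{admissible} if $|\chi_0|\le1$, $\ene(\chi_0)<\infty$, and its mean value lies in $(-1,1)$.

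\begin{mainproblem}\label{p:1}
Given an admissible $\chi_0$, find $(\chi,w)$ such that $|\chi|<1$ almost everywhere, $\chi(0)=\chi_0$ and, for every $T>0$,
\begin{gather}
\chi\in L^\infty(0,T;V)\cap L^2(0,T;Z)\cap H^1(0,T;V'),\qquad w\in L^2(0,T;V),\label{e:reg}\\
\chi_t+A(\alpha(w))=0\quad\text{in }V',\ \text{a.e. in }(0,T),\label{e:eq1}\\
A\chi+\phi(\chi)=w\quad\text{a.e. in }\Omega\times(0,T).\label{e:eq2}
\end{gather}
\end{mainproblem}

This is the usual class of weak solutions, in which uniqueness holds for linear $\alpha$. Every solution conserves its mean value. The functional $\ene+\frac\lambda2\|\cdot\|_H^2$ is convex, so the chain rule \cite[Lemma~4.1]{RS} shows that $\ene(\chi)$ is absolutely continuous with derivative $\langle\chi_t,w\rangle$. Hence every solution satisfies the \emph{energy identity}
\begin{equation}\label{e:enid}
\ene(\chi(t))+\int_s^t\!\!\int_\Omega\alpha'(w)|\nabla w|^2=\ene(\chi(s)),\qquad0\le s\le t .
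\end{equation}
The next statement is proved by standard arguments in the Appendix.

\begin{proposition}\label{p:ex}
Assume \eqref{H1}--\eqref{H2}, and let $\Omega$ be a ball.
\begin{enumerate}
\item[(a)] Problem~\ref{p:1} has a radial solution for every radial admissible datum.
\item[(b)] Consider a sequence of solutions whose data have bounded energy and converge in $V$ to an admissible $\chi_0$. The sequence is bounded in $L^\infty(0,\infty;V)$. A subsequence converges in $C([0,T];H)$, for all $T$, to a solution with datum $\chi_0$.
\item[(c)] Let $\chi_0^0,\chi_0^1$ be radial admissible data, let $\bar t>0$, and let $\mathcal O$ be a weakly sequentially continuous functional on the radial functions in $V$. Suppose that $\mathcal O(\chi(\bar t))<\vartheta$ for all radial solutions with datum $\chi_0^0$, and $\mathcal O(\chi(\bar t))>\vartheta$ for all those with datum $\chi_0^1$. Then $\mathcal O(\chi(\bar t))=\vartheta$ for some radial solution whose datum lies on the segment joining $\chi_0^0$ to $\chi_0^1$.
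\end{enumerate}
\end{proposition}

\paragraph{The non-uniqueness result.}

\begin{maintheorem}\label{th:1}
Let $\Omega$ be a ball in $\R^d$, $d\ge1$. Let $\phi$ satisfy \eqref{H2}--\eqref{H3}, and let $\varsigma>0$. There exist a real analytic function $\alpha$ and a radial admissible datum $\chi_0$, which belongs to $W^{2,p}(\Omega)$ for all $p<\infty$, with the following properties.
\begin{enumerate}
\item[(i)] The mobility $\alpha'$ is periodic and, with an absolute constant $c_0>0$,
\[
c_0\le\alpha'(s)\le2,\qquad|\alpha(s)-s|\le\varsigma\qquad\text{for all }s\in\R .
\]
\item[(ii)] Problem~\ref{p:1} has a continuum of radial solutions with datum $\chi_0$.
\item[(iii)] Two of these solutions differ at every time of a sequence decreasing to $0$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The datum equals $-1$ on a smaller concentric ball and takes values in $(-1,0]$ elsewhere. For $d=1$, contact with a pure phase is necessary for (iii). Indeed, solutions are then continuous, and if $\max|\chi_0|<1$, estimate \eqref{e:L2} shows that any two of them agree for a short time.
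\end{remark}

\begin{remark}
Condition \eqref{H1} is the case $p=0$ of the hypothesis on $\alpha$ in \cite{GMRS}. The existence theorem for $\delta=0$ in that paper also requires $\hphi$ to diverge at the ends of its domain, which excludes \eqref{e:log}. Theorem~\ref{th:1} makes no claim about such potentials. Moreover, our mobility is constructed in the proof, and we do not assert non-uniqueness for every nonlinear $\alpha$.
\end{remark}

\subsection{Uniqueness for the viscous problem}

In place of \eqref{H1}--\eqref{H3}, we now assume only that, for some interval $I$ and some $C_1,\lambda>0$,
\begin{equation}\tag{H4}\label{H4}
\begin{gathered}
\alpha\in C(\R)\quad\text{and}\quad s\mapsto\alpha(s)-C_1s\ \text{ is non-decreasing},\\
\phi\in C(I)\quad\text{and}\quad s\mapsto\phi(s)+\lambda s\ \text{ is non-decreasing}.
\end{gathered}
\end{equation}

\begin{mainproblem}\label{p:2}
Given $\delta>0$, find $\chi\in H^1(0,T;H)\cap L^2(0,T;Z)$ with values in $I$, and $w\in L^2(0,T;H)$ with $\alpha(w(t))\in Z$ for almost all $t$, such that
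\[
\chi_t+A(\alpha(w))=0,\qquad\delta\chi_t+A\chi+\phi(\chi)=w\qquad\text{a.e. in }\Omega\times(0,T).
\]
\end{mainproblem}

\begin{maintheorem}\label{th:2}
Assume \eqref{H4}, and let $\Omega\subset\R^d$ be any smooth bounded domain. Any two solutions of Problem~\ref{p:2} satisfy, for all $t\in[0,T]$,
\[
\|\chi_1(t)-\chi_2(t)\|_{L^1(\Omega)}\le
\exp\Big(\frac{2t}{\delta}\Big(\lambda+\frac1{\delta C_1}\Big)\Big)\|\chi_1(0)-\chi_2(0)\|_{L^1(\Omega)} .
\]
\end{maintheorem}

\begin{remark}
Theorem~\ref{th:2} applies to all the solutions of \cite[Theorem~2]{GMRS}. Hence the generalized semiflow whose attractor is constructed in \cite[Theorem~3]{GMRS} is a single-valued semigroup.
\end{remark}

\section{The limit problem on the half-line}\label{s:4}

\paragraph{Scheme of the proof of Theorem~\ref{th:1}.}
We shall take $\alpha^{-1}(z)=z+\Pi(z)$, with $\Pi$ periodic. Let $x$ be the signed distance from the edge of the pure phase, let $q$ be the primitive of $\chi-\chi_0$ in $x$, and let $z=\alpha(w)$. In Section~\ref{s:5} we show that, at small scales, $(q,z)$ approaches a solution of
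\begin{equation}\label{e:limit}
q_t=z_x,\qquad W_0(x)-q_{xxx}=z+\Pi(z)\quad\text{for }x>0,\qquad q=q_x=0\quad\text{at }x=0 .
\end{equation}
Here $W_0$ describes the initial chemical potential. If we subtract the solution $(\bar q,W)$ of the linear problem with $\Pi=0$, the nonlinearity becomes $\Pi(W(x,t)+\cdot\,)$. The aim of this section is to choose $\Pi$ and $W$ so that this term imitates a friction law which sustains two stable motions.

\subsection{A self-excited solution}

\begin{lemma}\label{l:pump}
There exist regular functions $q^*$, $z^*$, $\sigma$, of degrees $3$, $0$, $0$, such that
\begin{equation}\label{e:pump}
q^*_t=z^*_x,\qquad-q^*_{xxx}=z^*+\sigma,\qquad q^*(0,t)=q_x^*(0,t)=0 .
\end{equation}
Moreover, $q^*(\cdot,1)\not\equiv0$, the function $\sigma$ is supported in $\{ct^{1/4}\le x\le Ct^{1/4}\}$, and
\begin{equation}\label{e:sign}
\sigma z^*\ge2|\sigma| .
\end{equation}
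\end{lemma}

The source $\sigma$ will be concentrated near two moving points. They are close together while moving away from the boundary and farther apart while returning. Each cycle then amplifies the solution.

\begin{proof}
\emph{Step 1: the inner profile.} Let $\tau=\log t$. Define $s(t)\in(0,1)$ and $0<y_1(t)<y_2(t)$ by
\[
\frac{3-2s}{3-s}=\frac34+\frac18\cos\tau,\qquad y_2=t^{1/4}e^{10\sin\tau},\qquad y_1=(1-s)y_2 .
\]
Let $m(t)>0$ solve
\begin{equation}\label{e:m}
\frac{\dot m}{m}+\frac{\dot s}{3-s}=\frac{3-2s}{3-s}\,\frac{\dot y_2}{y_2}-\frac1{16t},\qquad m(1)=1 .
\end{equation}
After multiplication by $t$, the right-hand side becomes
\[
\Big(\frac34+\frac18\cos\tau\Big)\Big(\frac14+10\cos\tau\Big)-\frac1{16},
\]
whose mean over a period is $3/4$. Therefore $m$ has degree $3$, while $y_1$ and $y_2$ have degree $1$.

Set $\Gamma(\xi)=(1-\xi)_+^2$ and
\begin{equation}\label{e:h}
h(\xi,t)=c_1\Gamma(\xi/y_1)+c_2\Gamma(\xi/y_2),\qquad
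c_1=-\frac{my_1}{y_2-y_1},\quad c_2=\frac{my_2}{y_2-y_1}.
\end{equation}
Thus $c_1+c_2=m$ and $c_1/y_1+c_2/y_2=0$. Put
\[
g(\xi,t)=g_0(t)+\dot m(t)\,\xi+\int_\xi^\infty h_t(\xi',t)\dd\xi',
\]
where $g_0$ is chosen so that $g(y_1,t)+g(y_2,t)=0$. The function $g_0$ is smooth and has degree $0$. On $[y_1,y_2]$ we have $h=m(y_2-\xi)^2/(sy_2^2)$, and hence
\[
\int_{y_1}^{y_2}h_t\dd\xi
=msy_2\Big[\frac s3\Big(\frac{\dot m}m-\frac{\dot s}s-2\frac{\dot y_2}{y_2}\Big)+\frac{\dot y_2}{y_2}\Big].
\]
Using \eqref{e:m}, we find
\[
g(y_2,t)-g(y_1,t)=\dot m\,sy_2-\int_{y_1}^{y_2}h_t\dd\xi=-\frac{msy_2(3-s)}{48\,t}<0 .
\]
Thus $g(y_1,t)>0>g(y_2,t)$.

Now replace $\Gamma$ by a mollification, normalized so that $\Gamma(0)=1$, and keep $c_1$, $c_2$ and $g_0$ unchanged. The new $\Gamma$ is $C^1$-close to the old one. Its third derivative is non-positive and is supported in a small interval $U$ around $1$. If the mollifier is narrow enough, the intervals $y_1U$ and $y_2U$ are disjoint, and the new $g$ satisfies
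\begin{equation}\label{e:g}
g(\cdot,t)\ge c\ \text{ on }y_1(t)U,\qquad g(\cdot,t)\le-c\ \text{ on }y_2(t)U .
\end{equation}
This holds for $t\in[1,\Lambda_0^4]$ by compactness, and for all $t>0$ by scaling.

\emph{Step 2: the outer solution.} Let $\eps\in(0,1)$, and let $\psi\in C_c^\infty(\R)$ equal $1$ near $0$. Put
\[
Y_0=(\eps g_0+\dot m\,x)\,\psi(xt^{-1/4}),\qquad Y=Y_0-\mathcal G(\partial_tY_0+\partial_x^4Y_0).
\]
Then $Y$ is regular, has degree $0$, and satisfies
\[
Y_t+Y_{xxxx}=0,\qquad Y(0,t)=\eps g_0,\qquad Y_x(0,t)=\dot m .
\]
Since $\|\partial_x^jY(t)\|_{L^2}\le C_jt^{1/8-j/4}$, the integral $Q(t)=\int_0^tY_x$ converges in $H^3(0,\infty)$. It has degree $3$, and
\[
Q_t=Y_x,\qquad-Q_{xxx}=Y,\qquad Q(0,t)=m .
\]
In particular $Q$ is regular. Both $Y$ and $Q$ are affine in $\eps$.

\emph{Step 3: matching.} Let
\[
h^\eps(x,t)=c_1^\eps\,\Gamma\Big(\frac{x}{\eps y_1}\Big)+c_2^\eps\,\Gamma\Big(\frac{x}{\eps y_2}\Big),
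\]
where
\[
c_1^\eps+c_2^\eps=m,\qquad\Gamma'(0)\Big(\frac{c_1^\eps}{y_1}+\frac{c_2^\eps}{y_2}\Big)=\eps Q_x(0,t).
\]
The functions $c_i^\eps$ have degree $3$. As $\eps\to0$ they tend to $c_i$, with all derivatives, locally uniformly in $t>0$. Define
\[
b=\mathcal G(h_t^\eps),\qquad q^*=Q-h^\eps+b,\qquad z^*=Y-b_{xxx},\qquad\sigma=h^\eps_{xxx}.
\]
These functions satisfy \eqref{e:pump}. For small $\eps$, the function $\sigma$ is non-negative on $\eps y_1U$, non-positive on $\eps y_2U$, and zero elsewhere.

It remains to determine the sign of $z^*$ on these intervals. By scaling we may assume $t\in[1,\Lambda_0^4]$. From \eqref{e:duh} and \eqref{e:small},
\[
\|b(t)\|_{L^2}+\|b_t(t)\|_{L^2}\le C\eps^{5/2}.
\]
The function $\omega=b_{xxx}+\int_x^\infty h_t^\eps$ satisfies $\omega_x=-b_t$. For small $\eps$ it equals $b_{xxx}$ on $(1,2)$, so its integral against a fixed test function of unit mass supported there is $O(\eps^{5/2})$. Hence $|\omega|\le C\eps^{5/2}$ on $[0,2]$. Consequently,
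\[
\frac{z^*(\eps\xi,t)}{\eps}
=\frac1\eps\Big(Y(\eps\xi,t)+\int_{\eps\xi}^\infty h_t^\eps\dd x-\omega(\eps\xi,t)\Big)\longrightarrow g(\xi,t)
\]
as $\eps\to0$, uniformly for bounded $\xi$. Fix $\eps$ small. By \eqref{e:g} we have $\sigma z^*\ge c|\sigma|$, and multiplying the triple by a constant gives \eqref{e:sign}. Finally, $q^*_{xxx}\ne0$ wherever $\sigma\ne0$, so $q^*(\cdot,1)\not\equiv0$.
\end{proof}

\subsection{Stability of the self-excited solution}

Let $S=|\sigma|$ and $S_0=\sup S$. The function $z^*$ is bounded, since it is regular and has degree $0$. Choose an odd $\Theta\in C_c^\infty(\R)$ such that
\[
|\Theta|\le1,\qquad\Theta=1\ \text{ on }[1,1+\sup|z^*|],\qquad S_0\Theta'\ge-\tfrac12,
\]
and set $c_0=(1+S_0\sup|\Theta'|)^{-1}$. By \eqref{e:sign},
\begin{equation}\label{e:margin}
S\,\Theta(\pm z^*+\vartheta)=\pm\sigma\qquad\text{whenever }|\vartheta|\le1 .
\end{equation}
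In particular, both pairs $\pm(q^*,z^*)$ solve the friction problem
\begin{equation}\label{e:fric}
q_t=z_x,\qquad-q_{xxx}=z+S(x,t)\,\Theta(z)+f
\end{equation}
with $f=0$. Fix a cut-off $\zeta_0$ which equals $1$ on $\supp S(\cdot,t)$ for all $t\in[1,2]$. We write $\|\cdot\|_X$ for $\|\cdot\|_{\zeta_0}$.

\begin{lemma}\label{l:capture}
There exist a positive integer power $\Lambda$ of $\Lambda_0$ and numbers $0<\eps_0\le r<\|q^*(1)\|_X$ with the following property. Let $q\in\my(1,\Lambda^4)$ solve \eqref{e:fric}, with $\|f\|_{L^2(1,\Lambda^4;\mh^0)}\le\eps_0$. Then, for either sign,
\[
\|q(1)\mp q^*(1)\|_X\le r\quad\Longrightarrow\quad\|D_\Lambda q(\Lambda^4)\mp q^*(1)\|_X\le r/2 .
\]
\end{lemma}

\begin{proof}
Since $\Theta$ is odd, it suffices to treat the upper sign. Let $e$ be the difference between $q$ and a solution of \eqref{e:fric} with $f=0$. Then
\begin{equation}\label{e:diff}
e_t+(ae_{xxx})_x=-(af)_x,
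\end{equation}
where $1/a$ is a difference quotient of $z\mapsto z+S\Theta(z)$. Thus $c_0\le a\le2$, and $a=1$ where $S=0$.

Apply Lemma~\ref{l:stab} on $(1,2)$ to $e=q-q^*$. We obtain a time $t_1\in(1,2)$ such that $e(t_1)\in\mh_0^2$ and $\|e(t_1)\|_2\le C_*r$, where $C_*$ does not depend on $\Lambda$ or $r$. Let $C_{\mt}$ bound the norm of $\mt(t):\mh^0\to\mh^1$ for $t\in[\frac12,1]$. We fix $\Lambda$ so that
\[
C_{\mt}(C_*+1)\Lambda^{-1}\le\tfrac14 .
\]

Let $\eta\in(0,1)$. Extend $e(t_1)$ by zero, shift it slightly to the right, and mollify. This yields $e_1\in\mh^4\cap\mh_0^2$ with
\[
\|e(t_1)-e_1\|_1\le\eta r,\qquad\|e_1\|_4\le C_\eta r .
\]
The function $v(t)=\mt(t-t_1)e_1$ satisfies $\|v(t)\|_4\le C_\eta r$ on $[t_1,\Lambda^4]$. If $r$ is small in terms of $\eta$, then $|v_{xxx}|\le1$ on the support of $S$ for these times. By \eqref{e:margin}, the pair $(q^*+v,\,z^*-v_{xxx})$ is then an exact solution of \eqref{e:fric} with $f=0$.

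Hence $e-v$ also solves an equation of the form \eqref{e:diff}. Apply Lemma~\ref{l:stab} on $(t_1,\Lambda^4)$, with a cut-off equal to $1$ on $\Lambda\supp\zeta_0$ and on $\supp S(\cdot,t)$ for $t\in[1,\Lambda^4]$. This gives
\[
\|D_\Lambda(e-v)(\Lambda^4)\|_X\le C(\eta r+\eps_0),
\]
with $C$ independent of $\eta$, $r$ and $\eps_0$. On the other hand, by \eqref{e:dil},
\[
\|D_\Lambda v(\Lambda^4)\|_X\le\|\mt(1-t_1\Lambda^{-4})D_\Lambda e_1\|_1\le C_{\mt}\Lambda^{-1}(C_*+1)r\le r/4 .
\]
Since $D_\Lambda q^*(\Lambda^4)=q^*(1)$, we conclude by choosing first $\eta$, then $r$, and then $\eps_0$ small.
\end{proof}

\subsection{An approximation theorem of Runge type}

From now on $\Lambda$, $r$ and $\eps_0$ are fixed. The function
\[
E(x)=\cos x+\sin x+e^{-x}
\]
satisfies $E''''=E$, $E(0)=2$ and $E'(0)=E''(0)=0$. Let $\mu(k)$ be a real trigonometric polynomial in $\log k$ with period $\log\Lambda$, and let $\bar c\in\R$. For $x>0$ and $t\ge0$, set
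\begin{align}
W(x,t)&=\bar c+\int_0^\infty\big(e^{-k^4t}E(kx)-2e^{-k^4}\big)\mu(k)\,\frac{\mathrm dk}{k},\label{e:W}\\
\bar q(x,t)&=\int_0^\infty\frac{1-e^{-k^4t}}{k^4}\,E'(kx)\,\mu(k)\dd k .\label{e:qbar}
\end{align}
For $t=0$ the integral in \eqref{e:W} is improper. An integration by parts shows that it converges locally uniformly in $x>0$. We write $W_0=W(\cdot,0)$. The substitution $k\mapsto k/x$, applied to each monomial of $\mu$, shows that $W_0$ is smooth on $(0,\infty)$.

The functions $\bar q$, $\bar q_x$, $\bar q_{xx}$ are continuous, and bounded for bounded $t$. Differentiating, we obtain
\begin{equation}\label{e:lin}
\bar q_t=W_x,\qquad W_0-\bar q_{xxx}=W,\qquad\bar q(0,t)=\bar q_x(0,t)=0 .
\end{equation}
In particular $\bar q\in\my(1,\Lambda^4)$. The substitution $k\mapsto k/\Lambda$ gives
\begin{equation}\label{e:drift}
\bar q(\Lambda x,\Lambda^4t)=\Lambda^3\bar q(x,t),\qquad W(\Lambda x,\Lambda^4t)=W(x,t)+P,
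\end{equation}
where, by telescoping,
\[
P=2\int_0^\infty\big(e^{-k^4}-e^{-k^4/\Lambda^4}\big)\mu(k)\,\frac{\mathrm dk}k=-2\int_1^\Lambda\mu(k)\,\frac{\mathrm dk}k .
\]
We call $W$ a \emph{background with drift $P$}.

\begin{lemma}\label{l:runge}
For every $P\in\R$ and $R>0$, the backgrounds with drift $P$ are dense, for convergence in measure, among the measurable functions on $(0,R)\times(1,\Lambda^4)$.
\end{lemma}

\begin{proof}
After subtracting one background with drift $P$, we may assume $P=0$. The backgrounds with drift $0$ form a vector space $\mathcal W$.

\emph{Step 1.} Let $I_1,\dots,I_n\subset(1,\Lambda^4)$ be disjoint compact intervals in increasing order, and let $\mk=(0,R)\times\bigcup_iI_i$. We claim that the closure of $\mathcal W$ in $L^2(\mk)$ contains all the functions
\begin{equation}\label{e:blocks}
\mathbf 1_{I_i}(t)\,e^{-k^4t}E(kx),\qquad k>0,\quad i=1,\dots,n .
\end{equation}
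Let $g\in L^2(\mk)$ be orthogonal to $\mathcal W$, and consider the entire functions
\[
G_i(k)=\int_{I_i}\!\int_0^Rg(x,t)\,e^{-k^4t}E(kx)\dd x\dd t,\qquad G=\sum_iG_i .
\]
We must show that each $G_i$ vanishes. Orthogonality to constants gives $G(0)=0$. It then follows that $\int_0^\infty G\mu\,\mathrm dk/k=0$ whenever $\int_1^\Lambda\mu\,\mathrm dk/k=0$. Hence, for some constant $\gamma$,
\begin{equation}\label{e:per}
\sum_{j\in\mathbb Z}G(\Lambda^jk)=\gamma\qquad\text{for all }k>0 .
\end{equation}
Fix $i\in\{1,\dots,n+1\}$. Let $t_*=\max I_{i-1}$, with $t_*=1$ if $i=1$, and define
\[
\Phi(k)=e^{t_*k^4}\Big(\sum_{j<0}G(\Lambda^jk)+\sum_{l<i}G_l(k)-\gamma\Big).
\]
The terms with $\Lambda^j|k|\le1$ have a bounded sum, because $G(0)=0$. There are $O(\log(2+|k|))$ other terms. So $\Phi$ is entire and $|\Phi(k)|\le Ce^{C|k|^4}$. All the times which occur in the bracket are at most $t_*$. Therefore
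\begin{equation}\label{e:type}
|\Phi(k)|\le Ce^{C|k|}\qquad\text{if }\operatorname{Re}k^4\le0 .
\end{equation}
For $k>0$, identity \eqref{e:per} gives
\begin{equation}\label{e:later}
\Phi(k)=-e^{t_*k^4}\Big(\sum_{l\ge i}G_l(k)+\sum_{j>0}G(\Lambda^jk)\Big).
\end{equation}
All the times which occur here exceed $t_*$ by a fixed amount. Hence $|\Phi(k)|\le Ce^{-ck^4}$ for $k>0$.

Take $L$ large. By \eqref{e:type}, the function $e^{-Lk}\Phi(k)$ is bounded for $\pi/8\le\arg k\le\pi/3$. It is also bounded on the positive axis, and its order is at most $4<8$. By the Phragm\'en-Lindel\"of principle it is bounded for $0\le\arg k\le\pi/8$. In the variable $\xi=k^3$, we have obtained a bounded holomorphic function on the upper half-plane which is $O(e^{-c\xi^{4/3}})$ on the positive axis. However, a non-zero bounded holomorphic function $f$ on the half-plane satisfies
\[
\int_\R\frac{\log|f(\xi)|}{1+\xi^2}\dd\xi>-\infty,
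\]
see \cite[Chapter~III]{K}. Thus $\Phi\equiv0$. The bracket in \eqref{e:later} therefore vanishes for each $i$, and taking differences gives $G_i\equiv0$.

\emph{Step 2.} The closed span in $C([0,R])$ of the functions $E(k\,\cdot)$, $k>0$, contains their Taylor coefficients at $k=0$. These include non-zero multiples of $x^{4j}$ for all $j\ge0$, so the span is dense. Consequently, finite sums $\sum_lc_l(t)e^{-k_l^4t}E(k_lx)$, where the $c_l$ are step functions, are dense for convergence in measure. Remove from $(1,\Lambda^4)$ small neighborhoods of its endpoints and of the jumps of the $c_l$. On what remains, such a sum is a linear combination of functions \eqref{e:blocks}, and Step~1 applies.
\end{proof}

\subsection{Construction of the mobility}

\begin{proposition}\label{p:design}
For every sufficiently large $P$, there exist a background $W$ with drift $P$ and a $P$-periodic trigonometric polynomial $\Pi$, with
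\begin{equation}\label{e:Pi}
|\Pi|\le S_0,\qquad\tfrac12\le1+\Pi'\le c_0^{-1},
\end{equation}
such that every solution $q\in\my(1,\Lambda^4)$ of \eqref{e:limit} satisfies, for either sign,
\begin{equation}\label{e:trap}
\|q(1)-\bar q(1)\mp q^*(1)\|_X\le r\quad\Longrightarrow\quad
\|D_\Lambda q(\Lambda^4)-\bar q(1)\mp q^*(1)\|_X\le r/2 .
\end{equation}
\end{proposition}

\begin{proof}
We begin with an estimate which does not depend on the choice of $W$ and $\Pi$. Let $W$ be any background, let $|\Pi|\le S_0$, and let $q$ satisfy the left inequality in \eqref{e:trap}. By \eqref{e:lin}, the functions $\tilde q=q-\bar q$ and $\tilde z=z-W$ solve
\begin{equation}\label{e:tilde}
\tilde q_t=\tilde z_x,\qquad-\tilde q_{xxx}=\tilde z+\Pi(W+\tilde z).
\end{equation}
Thus $\tilde q_t+\tilde q_{xxxx}$ is the $x$-derivative of a function bounded by $S_0$. Lemma~\ref{l:stab}, with $a=1$ and $\zeta=\zeta_0$, bounds $\tilde q$ in $L^2(1,\Lambda^4;\mh^2)$.

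Let $\eta\in(0,1)$ and $\mk_\eta=[\eta,1/\eta]\times[1+\eta,\Lambda^4]$. At some time in $(1,1+\eta)$ we have $\|\tilde q\|_2\le C_\eta$. Starting from this time, apply Lemma~\ref{l:stab} again, with a cut-off equal to $1$ on $[\eta,1/\eta]$. We obtain $\|\tilde z\|_{L^2(\mk_\eta)}\le C_\eta$. Hence there is a number $D>1$, \emph{independent of $W$, $\Pi$ and $q$}, such that
\begin{equation}\label{e:cheb}
\supp\Theta\subset(-D,D),\qquad\big|\mk_\eta\cap\{|\tilde z|>D-1\}\big|\le\eta .
\end{equation}

Choose an integer $M\ge S_0/\eta$, and let $P\ge2D(M+1)$. Put
\[
\Pi_0(z)=\sum_{i\in\mathbb Z}\sum_{j=0}^M\frac{jS_0}M\,\Theta(z-2jD-iP).
\]
The summands have disjoint supports, so $\Pi_0$ satisfies \eqref{e:Pi}. Let $\Pi$ be a Fej\'er mean of $\Pi_0$ with $|\Pi-\Pi_0|\le\eta$. It also satisfies \eqref{e:Pi}. Next, let $j(x,t)=\lfloor MS(x,t)/S_0\rfloor$. By Lemma~\ref{l:runge}, there is a background $W$ with drift $P$ such that
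\begin{equation}\label{e:level}
\big|\mk_\eta\cap\{|W-2jD|>\eta\}\big|\le\eta .
\end{equation}

System \eqref{e:tilde} is \eqref{e:fric} with
\[
f=\Pi(W+\tilde z)-S\,\Theta(\tilde z),\qquad|f|\le2S_0 .
\]
Consider a point of $\mk_\eta$ outside the two exceptional sets in \eqref{e:cheb} and \eqref{e:level}. There $|W+\tilde z-2jD|\le D$, so
\[
\Pi_0(W+\tilde z)=\frac{jS_0}M\,\Theta(\tilde z+W-2jD),
\]
and hence $|f|\le(2+S_0\sup|\Theta'|)\eta$. The remaining points of $(0,\infty)\times(1,\Lambda^4)$ have measure at most $C\eta$ with respect to $\varrho\dd x\dd t$. Therefore $\|f\|^2_{L^2(1,\Lambda^4;\mh^0)}\le C\eta$, where $C$ depends only on $S_0$, $\Theta$ and $\Lambda$.

Take $\eta$ so small that $C\eta\le\eps_0^2$. Since $D_\Lambda\bar q(\Lambda^4)=\bar q(1)$, Lemma~\ref{l:capture} gives \eqref{e:trap}.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{s:5}

\subsection{The mobility and the initial datum}

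Let $\theta_0>0$. Property \eqref{e:trap} is preserved if we multiply $q^*$, $\bar q$, $W$, $r$ and $P$ by $\theta_0$ and replace $\Pi$ by $\theta_0\Pi(\cdot/\theta_0)$. The bounds on $\Pi'$ do not change. Since $P$ is arbitrarily large in Proposition~\ref{p:design}, we may therefore assume
\begin{equation}\label{e:kappa}
|\Pi|\le\varsigma,\qquad\kappa:=\frac P{\log\Lambda}\ge3C_\phi+1 .
\end{equation}
Let $\alpha$ be the inverse of $z\mapsto z+\Pi(z)$. It is real analytic, it satisfies part (i) of the theorem, and
\begin{equation}\label{e:alpha}
\alpha(s+P)=\alpha(s)+P .
\end{equation}
By \eqref{e:drift}, $W_0(x)-\kappa\log x$ is a smooth periodic function of $\log x$.

Let $\Omega$ have radius $2R_0$. We regard radial functions as functions of $x\in[-R_0,R_0]$, where $R_0+x$ is the distance from the center. With $J(x)=(1+x/R_0)^{d-1}$, the volume element is a constant multiple of $J\dd x$, and $\Delta v=J^{-1}(Jv_x)_x$.

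Put $\varphi(U)=\phi(U-1)$. By \eqref{H3},
\begin{equation}\label{e:varphi}
|\varphi(U)-\varphi(U')|\le C_\phi\,|\log(U/U')|\qquad\text{for }U,U'\in(0,1].
\end{equation}
For small $x>0$, define
\[
U_0(x)=x^2,\qquad U_{j+1}(x)=\int_0^x(x-y)\big(\varphi(U_j(y))-W_0(y)\big)\dd y,\qquad j=0,1 .
\]
Since $\kappa>2C_\phi$, the function $U_1''$ is positive and comparable to $|\log x|$. By \eqref{e:varphi}, $U_2''-U_1''=O(\log|\log x|)$. Hence, as $x\to0$,
\begin{equation}\label{e:U}
U_j\asymp x^2|\log x|,\qquad U_j'\asymp x|\log x|\qquad(j=1,2),\qquad U_2/U_1\to1 .
\end{equation}
We set $\chi_0=-1$ for $x\le0$ and $\chi_0=-1+U_2$ for small $x>0$. We extend it to a $C^3$ function on $(0,R_0]$, with values in $(-1,0]$, which is constant near $R_0$. By \eqref{e:varphi}, $\hphi(-1)$ is finite. So $\chi_0$ is admissible, and it lies in $W^{2,p}(\Omega)$ for every $p<\infty$.

For $x>0$, let $w_0=-\Delta\chi_0+\phi(\chi_0)$. Near $x=0$,
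\[
w_0=W_0+\varphi(U_2)-\varphi(U_1)-\frac{J'}{J}U_2' .
\]
It follows from \eqref{H3} and \eqref{e:U} that
\begin{equation}\label{e:w0}
w_0(x)-W_0(x)\to0\quad\text{as }x\to0,\qquad|w_0'(x)|\le C/x\quad\text{on }(0,R_0].
\end{equation}

\paragraph{Rescaled distances.}
Let $\ell_n=\Lambda^{-n}$ and $t_n=\ell_n^4$. Given a radial $v\in V$, extend $v-\chi_0$ continuously by a constant for $x>R_0$. Define
\[
q_n[v](x)=\ell_n^{-3}\int_0^{\ell_nx}(v-\chi_0)(y)\dd y,\qquad
d_n^\pm(v)=\big\|q_n[v]-\bar q(1)\mp q^*(1)\big\|_X .
\]
Then $q_{n-1}[v]=D_\Lambda q_n[v]$. Weak convergence of radial functions in $V$ implies uniform convergence on $\{x\ge0\}$, so the functionals $d_n^\pm$ are weakly sequentially continuous. Moreover,
\begin{equation}\label{e:apart}
d_n^+(v)+d_n^-(v)\ge2\|q^*(1)\|_X>2r .
\end{equation}

\paragraph{Approximate data.}
Choose $\gamma_\pm\in C_c^\infty(0,\infty)$ with $\|\gamma_\pm-\bar q(1)\mp q^*(1)\|_X\le r/2$, and set
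\[
\chi_{0,N}^\pm(x)=\chi_0(x)+J(x)^{-1}\ell_N^2\,\gamma_\pm'(x/\ell_N).
\]
By \eqref{e:U}, these data are admissible for large $N$. They have the same mean value as $\chi_0$, they have bounded energy, and they converge to $\chi_0$ in $V$. Also, $q_N[\chi^\pm_{0,N}]\to\gamma_\pm$ in $W^{1,\infty}(0,\infty)$. Hence
\begin{equation}\label{e:start}
d_N^\pm(\chi_{0,N}^\pm)\le r\qquad\text{for large }N .
\end{equation}
Let $\mathcal S_N^\pm$ be the set of radial solutions of Problem~\ref{p:1} which start from $\chi_{0,N}^\pm$ \emph{at time $t_N$}.

\subsection{An a priori estimate at each scale}

\begin{lemma}\label{l:apriori}
There exist $C$ and $n_1$ such that, for $n_1\le n\le N$, $\chi\in\mathcal S_N^\pm$ and $t\in[t_N,t_{n-1}]$, the function $u=\chi-\chi_0$ satisfies
\begin{equation}\label{e:apriori}
\|\nabla u(t)\|_H^2+|\log\ell_n|\int_{\{x<0\}}u(t)+\int_{t_N}^t\|\nabla w\|_H^2\le C\ell_n^3 .
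\end{equation}
\end{lemma}

Note that $u\ge0$ on $\{x<0\}$.

\begin{proof}
Write $\ell=\ell_n$ and $w^\ell(x)=w_0(\max\{x,\ell\})$. By \eqref{e:w0}, $\|\nabla w^\ell\|_H^2\le C/\ell$. Consider
\[
\mathcal F(t)=\ene(\chi(t))-\ene(\chi_0)-\int_\Omega w^\ell u(t).
\]
Combine \eqref{e:enid} with \eqref{e:eq1} tested by $w^\ell$. Young's inequality and $t\le\Lambda^4\ell^4$ give
\begin{equation}\label{e:F}
\mathcal F(t)+\frac{c_0}2\int_{t_N}^t\|\nabla w\|_H^2\le\mathcal F(t_N)+C\ell^3 .
\end{equation}
Since $\int_\Omega\nabla\chi_0\cdot\nabla u=\int_{\{x>0\}}(w_0-\phi(\chi_0))u$, we have $\mathcal F=\frac12\|\nabla u\|_H^2+F_1+F_2+F_3$, where
\begin{gather*}
F_1=\int_{\{x>0\}}\big(\hphi(\chi)-\hphi(\chi_0)-\phi(\chi_0)u\big),\qquad
F_2=\int_{\{x>0\}}(w_0-w^\ell)u,\\
F_3=\int_{\{x<0\}}\big(\hphi(u-1)-\hphi(-1)-w_0(\ell)u\big).
\end{gather*}

At time $t_N$, the gradient term is $O(\ell_N^3)$, and so is $F_1$, by \eqref{H3} and \eqref{e:U}. The term $F_3$ vanishes. An integration by parts and \eqref{e:w0} give
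\[
|F_2|\le C\ell_N^3\int_0^\infty|\gamma_\pm(x/\ell_N)|\,\frac{\mathrm dx}x\le C\ell_N^3 .
\]
Thus $\mathcal F(t_N)\le C\ell^3$.

We now bound the three terms from below at time $t$. By \eqref{H2} and interpolation,
\[
F_1\ge-\frac\lambda2\|u\|_H^2\ge-\frac18\|\nabla u\|_H^2-C\|u\|_{V'}^2,
\]
and by \eqref{e:eq1},
\[
\|u(t)\|_{V'}^2\le C\ell_N^5+C\ell^4\int_{t_N}^t\|\nabla w\|_H^2 .
\]
Next, $\int_0^\ell|w_0-w_0(\ell)|\dd x\le C\ell$ by \eqref{e:w0}, while
\[
\sup_{|x|\le\ell}|u|\le C\ell^{1/2}\|\nabla u\|_H+\frac C\ell\int_{\{x<0\}}u .
\]
Hence
\[
F_2\ge-\frac18\|\nabla u\|_H^2-C\ell^3-C\int_{\{x<0\}}u .
\]
Finally, \eqref{e:varphi} and \eqref{H2} give $\hphi(u-1)-\hphi(-1)\ge C_\phi u\log u-Cu$ for $u\in[0,2]$. By \eqref{e:kappa} and \eqref{e:w0}, $-w_0(\ell)\ge(3C_\phi+1)|\log\ell|-C$. So the integrand of $F_3$ is at least
\[
|\log\ell|\,u+u\Big(C_\phi\log\frac u{\ell^3}-C\Big)\ge|\log\ell|\,u-C\ell^3 .
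\]
Inserting these bounds in \eqref{e:F} gives \eqref{e:apriori} when $\ell$ is small.
\end{proof}

\subsection{Passage to the limit problem}

\begin{lemma}\label{l:trapped}
There exists $n_0$ such that $d_n^\pm(\chi(t_n))\le r$ whenever $n_0\le n\le N$ and $\chi\in\mathcal S_N^\pm$.
\end{lemma}

\begin{proof}
By \eqref{e:start} and downward induction, it suffices to prove that
\begin{equation}\label{e:step}
d_n^\pm(\chi(t_n))\le r\quad\Longrightarrow\quad d_{n-1}^\pm(\chi(t_{n-1}))\le r
\end{equation}
for all large $n$, all $N\ge n$ and all $\chi\in\mathcal S_N^\pm$. Suppose that \eqref{e:step} fails, for a fixed sign, along a sequence $n\to\infty$. The number $N\ge n$ and the solution $(\chi,w)$ then depend on $n$. For $t\in[1,\Lambda^4]$, put
\[
u_n(x,t)=\ell_n^{-2}u(\ell_nx,\ell_n^4t),\qquad w_n(x,t)=w(\ell_nx,\ell_n^4t)+nP,\qquad z_n=\alpha(w_n),
\]
and $J_n(x)=J(\ell_nx)$. As before, $u_n$ is extended by a constant for $x>R_0/\ell_n$. By \eqref{e:alpha}, the equations become
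\begin{gather}
J_n\,\partial_tu_n=\partial_x(J_n\,\partial_xz_n),\label{e:r1}\\
w_n=-J_n^{-1}\partial_x(J_n\,\partial_xu_n)+\big(w_0(\ell_nx)+nP\big)+\big(\phi(\chi)-\phi(\chi_0)\big)(\ell_nx,\ell_n^4t)\qquad(x>0).\label{e:r2}
\end{gather}
Estimate \eqref{e:apriori} yields
\begin{equation}\label{e:r3}
\sup_t\int_{-1}^\infty|\partial_xu_n|^2\dd x+n\sup_t\int_{-R_0/\ell_n}^0u_nJ_n\dd x
+\int_1^{\Lambda^4}\!\!\int_0^{R_0/\ell_n}|\partial_xw_n|^2\dd x\dd t\le C .
\end{equation}

\emph{Convergence of $u_n$.} The first two bounds in \eqref{e:r3} imply that $u_n(0,t)\to0$ uniformly, and that $|u_n|\le C(1+\sqrt x)$ for $x\ge0$. By \eqref{e:r1}, $\partial_tu_n$ is bounded in $L^2(1,\Lambda^4;H^{-1}(0,R))$ for each $R$. By the Aubin-Lions-Simon theorem \cite{S}, a subsequence of $u_n$ converges, locally uniformly on $[0,\infty)\times[1,\Lambda^4]$, to a function $u_\infty$ with $u_\infty(0,t)=0$. Put $q(x,t)=\int_0^xu_\infty(y,t)\dd y$. The growth bound and the choice of $\varrho$ give
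\begin{equation}\label{e:conv}
q_n[\chi(\ell_n^4t)]\to q(t)\quad\text{in }C([1,\Lambda^4];\mh^1),\qquad q\in L^\infty(1,\Lambda^4;\mh_0^2).
\end{equation}

\emph{Convergence of $w_n$.} Let $I$ be an interval with compact closure in $(0,\infty)$. By \eqref{e:drift} and \eqref{e:w0}, $w_0(\ell_nx)+nP\to W_0(x)$ uniformly on $I$. By \eqref{e:U},
\[
\frac{1+\chi}{1+\chi_0}(\ell_nx,\ell_n^4t)=1+\frac{\ell_n^2u_n(x,t)}{U_2(\ell_nx)}\longrightarrow1
\]
uniformly on $I\times[1,\Lambda^4]$. Hence, by \eqref{e:varphi}, the last term in \eqref{e:r2} tends to $0$ uniformly there. It follows that
\[
w_n\to W_0-q_{xxx}\qquad\text{in }L^\infty(1,\Lambda^4;H^{-2}(I)).
\]
For every $\eta>0$ we have $\|v\|_{L^2(I)}\le\eta\|v_x\|_{L^2(I)}+C_\eta\|v\|_{H^{-2}(I)}$. Together with \eqref{e:r3}, this shows that the convergence is strong in $L^2(I\times(1,\Lambda^4))$. Therefore $q\in\my(1,\Lambda^4)$, and $z_n\to z:=\alpha(W_0-q_{xxx})$ in $L^2(I\times(1,\Lambda^4))$. This is the second equation in \eqref{e:limit}.

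\emph{The first equation.} Let $\psi\in C_c^\infty(0,\infty)$. Test \eqref{e:r1} by $\Psi(x)=\int_x^\infty\psi$, which is constant for $x\le0$. We obtain
\[
\ddt\int J_nu_n\Psi\dd x=-\int z_n\,(J_n\psi)_x\dd x .
\]
By \eqref{e:r3}, the contribution of $\{x<0\}$ to the integral on the left tends to $0$. In the limit, $\ddt\int q\psi=-\int z\psi_x$, that is, $q_t=z_x$.

Thus $q$ solves \eqref{e:limit}. By \eqref{e:conv} and the failure of \eqref{e:step},
\[
\|q(1)-\bar q(1)\mp q^*(1)\|_X\le r,\qquad\|D_\Lambda q(\Lambda^4)-\bar q(1)\mp q^*(1)\|_X\ge r .
\]
This contradicts \eqref{e:trap}.
\end{proof}

\subsection{Conclusion of the proof}

By Proposition~\ref{p:ex}(a), we can pick $\chi_N^\pm\in\mathcal S_N^\pm$. By Proposition~\ref{p:ex}(b), along a subsequence, the translates $\chi_N^\pm(\cdot+t_N)$ converge to radial solutions $\chi^\pm$ of Problem~\ref{p:1} with the same datum $\chi_0$. For fixed $n$, we have $\chi_N^\pm(t_n)\to\chi^\pm(t_n)$ in $H$, and hence weakly in $V$. Lemma~\ref{l:trapped} gives
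\[
d_n^+(\chi^+(t_n))\le r,\qquad d_n^-(\chi^-(t_n))\le r\qquad\text{for all }n\ge n_0 .
\]
By \eqref{e:apart}, $\chi^+(t_n)\ne\chi^-(t_n)$ for all these $n$. This proves (iii).

For (ii), let $r<\vartheta<2\|q^*(1)\|_X-r$ and $N>n_0$. By Lemma~\ref{l:trapped} and \eqref{e:apart}, the quantity $d_{n_0}^+(\chi(t_{n_0}))$ is smaller than $\vartheta$ on $\mathcal S_N^+$ and larger than $\vartheta$ on $\mathcal S_N^-$. Proposition~\ref{p:ex}(c) provides a radial solution for which it equals $\vartheta$. This solution starts at time $t_N$ from a point of the segment joining $\chi_{0,N}^+$ to $\chi_{0,N}^-$. Letting $N\to\infty$ as above, we obtain a radial solution $\chi^\vartheta$ with
\[
\chi^\vartheta(0)=\chi_0,\qquad d_{n_0}^+(\chi^\vartheta(t_{n_0}))=\vartheta .
\]
Different values of $\vartheta$ give different solutions.\qed

\section{Proof of Theorem~\ref{th:2}}\label{s:6}

We use twice the inequality
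\begin{equation}\label{e:kato}
\int_\Omega Ay\,\sign y\ge0\qquad\text{for all }y\in Z,
\end{equation}
where $\sign0=0$. It follows by approximating the sign with smooth increasing functions, and it underlies the $L^1$ theory of \cite{BS}. Put
\[
v=\chi_1-\chi_2,\qquad\tilde w=w_1-w_2,\qquad\tilde z=\alpha(w_1)-\alpha(w_2),\qquad\xi=\phi(\chi_1)-\phi(\chi_2).
\]
Then
\begin{equation}\label{e:v}
v_t=-A\tilde z,\qquad\delta v_t+Av+\xi=\tilde w .
\end{equation}
By \eqref{H4}, $\xi\sign v\ge|\xi|-2\lambda|v|$. Testing the second equation by $\sign v$ therefore gives
\begin{equation}\label{e:v1}
\delta\ddt\|v\|_{L^1}+\|\xi\|_{L^1}\le\|\tilde w\|_{L^1}+2\lambda\|v\|_{L^1}.
\end{equation}
Next, eliminate $v_t$ from \eqref{e:v}. The function $y=\delta\tilde z-v$ belongs to $Z$ for almost all $t$, and
\[
\tilde w+Ay=\xi .
\]
Where $\delta C_1|\tilde w|>|v|$, condition \eqref{H4} shows that $y$ and $\tilde w$ have the same sign. Hence $\tilde w\sign y\ge|\tilde w|-2|v|/(\delta C_1)$ everywhere. Testing by $\sign y$, we get
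\begin{equation}\label{e:v2}
\|\tilde w\|_{L^1}\le\|\xi\|_{L^1}+\frac2{\delta C_1}\|v\|_{L^1}.
\end{equation}
When \eqref{e:v1} and \eqref{e:v2} are added, the norms of $\xi$ and $\tilde w$ cancel. Gronwall's lemma concludes the proof.\qed

\appendix
\section{Appendix}

We prove Proposition~\ref{p:ex}. Write $\phi(s)=\beta(s)-\lambda s$, where $\beta$ is maximal monotone. Let $\beta_\eps$ be its Yosida approximation, and put $\phi_\eps(s)=\beta_\eps(s)-\lambda s$. This function is Lipschitz on $\R$. For small $\eps$, it has a primitive $\hphi_\eps$ such that $\hphi_\eps\ge-C$ on $\R$ and $\hphi_\eps\le\hphi$ on $[-1,1]$. We call $\mathbf P_\eps$ the problem \eqref{e:reg}--\eqref{e:eq2} with $\phi_\eps$ in place of $\phi$.

\paragraph{Uniform estimates.}
Consider solutions of $\mathbf P_\eps$, or of Problem~\ref{p:1}, whose data have bounded energy and mean values $\bar m$ in a compact subset of $(-1,1)$. For Problem~\ref{p:1}, read $\phi$ for $\phi_\eps$. The energy identity bounds $\chi$ in $L^\infty(0,\infty;V)$, $\nabla w$ in $L^2(0,\infty;H)$, and $\chi_t$ in $L^2(0,\infty;V')$. By monotonicity (cf.~\cite{MZ}),
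\[
|\beta_\eps(s)|\le C\beta_\eps(s)(s-\bar m)+C .
\]
Testing \eqref{e:eq2} by $\chi-\bar m$ thus gives $\|\phi_\eps(\chi)\|_{L^1}\le C(1+\|\nabla w\|_H)$. This controls the mean value of $w$, so $w$ is bounded in $L^2(0,T;V)$. Testing \eqref{e:eq2} by $A\chi$ then bounds $\chi$ in $L^2(0,T;Z)$, and hence $\phi_\eps(\chi)$ in $L^2(0,T;H)$.

\paragraph{Compactness.}
Take a sequence of such solutions, either of Problem~\ref{p:1} or of $\mathbf P_\eps$ with $\eps\to0$. By \cite{S}, a subsequence of the functions $\chi$ converges in $C([0,T];H)$ and almost everywhere. By Fatou's lemma and the $L^2$ bound on $\phi_\eps(\chi)$, the limit takes values in $(-1,1)$ almost everywhere. The nonlinear terms then converge almost everywhere, and hence in $L^1(\Omega\times(0,T))$.

By \eqref{e:eq2}, the functions $w$ converge in $L^1(0,T;H^{-j}(\Omega))$ for large $j$. They are bounded in $L^2(0,T;V)$, so by Ehrling's lemma they converge in $L^1(0,T;H)$. This identifies the limit of $\alpha(w)$. Hence the limit solves Problem~\ref{p:1}, which proves (b).

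\paragraph{The approximate problem.}
For fixed $\eps$, a solution of $\mathbf P_\eps$ is obtained from the Galerkin scheme based on the eigenfunctions of $A$. The energy estimate holds for this scheme, and the passage to the limit is as above, since $\phi_\eps$ is Lipschitz. The difference $v$ of two solutions satisfies
\begin{equation}\label{e:L2}
\frac12\ddt\|v\|_H^2=-\int_\Omega a\,(Av+bv)\,Av\le C_\eps\|v\|_H^2 ,
\end{equation}
where $a\in[C_1,C_2]$ and $b$ are difference quotients of $\alpha$ and $\phi_\eps$. So the solution of $\mathbf P_\eps$ is unique and depends continuously on the datum in $H$. By uniqueness, it is radial if the datum is. Letting $\eps\to0$ proves (a).

For (c), let $\chi_\eps^s$ solve $\mathbf P_\eps$ with datum $(1-s)\chi_0^0+s\chi_0^1$, where $s\in[0,1]$. These data have bounded energy, by semiconvexity. The map $s\mapsto\chi_\eps^s(\bar t)$ is continuous in $H$ and bounded in $V$, so $s\mapsto\mathcal O(\chi_\eps^s(\bar t))$ is continuous. The compactness above and the hypothesis of (c) give
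\[
\mathcal O(\chi_\eps^0(\bar t))<\vartheta<\mathcal O(\chi_\eps^1(\bar t))\qquad\text{for small }\eps .
\]
Hence $\mathcal O(\chi_\eps^{s_\eps}(\bar t))=\vartheta$ for some $s_\eps\in[0,1]$. A limit point of $\chi_\eps^{s_\eps}$ as $\eps\to0$ is the required solution.\qed

\end{document}
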